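\documentclass[autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\DC}{\mathrm{DC}^1}
\newcommand{\LOGNP}{\mathrm{LOGNP}}
\newcommand{\LOG}{\mathrm{LOG}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LD}{\textsc{Littlestone Dimension}}
\newcommand{\SC}{\textsc{Shallow 3-Coloring}}
\newcommand{\emp}{\langle\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Complexity of the Littlestone Dimension:\texorpdfstring{\\}{} Completeness, Approximation, and Online Learners}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Complexity of the Littlestone Dimension}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Problems, reductions and completeness}
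\keywords{Littlestone dimension, online learning, limited nondeterminism, treedepth}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of computing the Littlestone dimension of a concept class given as a matrix. The problem has been known to be $\LOGNP$-hard since 1998, but no class for which it is complete has been identified. We prove the following.
\begin{itemize}
\item The problem is complete, under logspace reductions, for the class $\DC$ of Akatov and Gottlob. In other words, it is equivalent to 3-coloring $n$-vertex graphs given with an elimination forest of depth $\log^2 n$. Completeness holds already for classes of VC dimension $2$, while VC dimension $1$ admits a polynomial-time algorithm.
\item Approximating the Littlestone dimension within any constant factor below $2$ is $\DC$-hard, and hence as hard as computing it exactly.
\item For every $\varepsilon\in(0,1]$, polynomial-size circuits can learn every explicit class online with at most $2-\varepsilon$ times the optimal number of mistakes if and only if $\DC\subseteq\Ppoly$.
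\end{itemize}
In particular, the Littlestone dimension does not reduce to the VC dimension in polynomial time, unless the $\LOG$-hierarchy of limited nondeterminism collapses to $\LOGNP$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \LD{} problem consists of an integer $d$ and a $0/1$ matrix, whose columns are called \emph{points} and whose rows are called \emph{concepts}. The question is whether one can write a point at each internal node of the complete binary tree with $2^d$ leaves so that, for every branch, some concept has value $0$ on the points where the branch turns left and value $1$ on the points where it turns right. The largest $d$ for which this is possible is the \emph{Littlestone dimension} $\Ldim(\Hc)$ of the class $\Hc$ of concepts.

Littlestone~\cite{Littlestone88} proved that $\Ldim(\Hc)$ is exactly the number of mistakes that the best deterministic online learner for $\Hc$ makes in the worst case. It thus plays the role in online learning that the VC dimension plays in PAC learning. Both dimensions can be computed in time $n^{\Oh(\log n)}$, so neither is expected to be NP-hard. For the VC dimension, Papadimitriou and Yannakakis~\cite{PY96} found the right class: they introduced $\LOGNP$, a class of problems with certificates of $\Oh(\log^2 n)$ bits, and proved that the problem is complete for it. Frances and Litman~\cite{FL98} then reduced the VC dimension to the Littlestone dimension, which is therefore $\LOGNP$-hard.

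No matching upper bound has been found. The natural certificate is a whole tree, of polynomial size, although each of its branches takes only $\Oh(\log^2 n)$ bits. Manurangsi~\cite[Section~4]{ManurangsiRTD} lists as an open problem either to place \LD{} in $\LOGNP$ or to identify the class for which it is complete. We solve this problem.

\subparagraph*{Completeness for the class $\DC$.}
Akatov and Gottlob~\cite{AG10} introduced $\DC$ to model nondeterministic divide-and-conquer algorithms for database queries. It consists of the problems solvable by a nondeterministic machine in polynomial time and logarithmic space, with an additional stack of height $\Oh(\log^2 n)$ that may be read anywhere. It contains $\mathrm{LOGCFL}$ and is contained in $\mathrm{NP}\cap\mathrm{DSPACE}(\log^2 n)$. Pilipczuk and Wrochna~\cite{PW18} showed that $\DC$ captures 3-coloring of graphs of treedepth $\log^2 n$, when a decomposition is supplied.

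\begin{theorem}\label{thm:exact}
\LD{} is $\DC$-complete under logspace reductions, even on classes of VC dimension at most $2$. On classes of VC dimension at most $1$ it is solvable in polynomial time.
\end{theorem}

The class $\LOGNP$ is the third level of a hierarchy $\LOG[2]\subseteq\LOG[3]\subseteq\ldots$ defined by Flum, Grohe, and Weyer~\cite{FGW06}. By Theorem~\ref{thm:exact}, \LD{} is hard for all levels, so the other alternative in the open problem would cause a collapse.

\begin{corollary}\label{cor:lognp}
If \LD{} is in $\LOGNP$, then $\DC\subseteq\LOGNP$ and $\LOG[t]=\LOGNP$ for all $t\geq 3$.
\end{corollary}

Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, using a game that we set up in Section~\ref{sec:game}. Table~\ref{tab:overview} compares the two dimensions, including the setting where the matrix is described by a circuit.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c}
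Input & VC dimension & Littlestone dimension\\\hline
circuit & $\Sigma^p_3$-complete~\cite{Schaefer99} & PSPACE-complete~\cite{Schaefer00}\\
matrix & $\LOGNP$-complete~\cite{PY96} & $\DC$-complete $\ast$\\
matrix of VC dimension $\leq 2$ & in P & $\DC$-complete $\ast$\\
matrix of VC dimension $\leq 1$ & in P & in P $\ast$
\end{tabular}
\caption{Deciding whether a dimension is at least $d$. An asterisk refers to Theorem~\ref{thm:exact}.}
\label{tab:overview}
\end{table}

\subparagraph*{Hardness of approximation.}
Manurangsi and Rubinstein~\cite{MR17} excluded a polynomial-time $(1+\varepsilon)$-approximation of the Littlestone dimension, for some $\varepsilon>0$, under the randomized Exponential Time Hypothesis (ETH). Manurangsi~\cite{Manurangsi23} excluded all constant factors, and also larger ones, under variants of ETH and of the Planted Clique Hypothesis. Recent preprints announce that ETH is false~\cite{Claude26,OpenAI26}, which of these assumptions leaves only the average-case ones. Our next result covers a smaller range of factors, but within this range it gives the exact complexity.

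\begin{theorem}\label{thm:gap}
For every fixed $\varepsilon>0$, it is $\DC$-hard under logspace reductions to distinguish pairs $(\Hc,d)$ with $\Ldim(\Hc)\geq d$ from those with $\Ldim(\Hc)\leq(\frac12+\varepsilon)d$.
\end{theorem}

The proof, given in Section~\ref{sec:gap}, does not use a PCP theorem. Together, the two theorems tell us precisely what a polynomial-time algorithm would amount to.

\begin{corollary}\label{cor:equiv}
For every $\varepsilon\in(0,1]$ the following are equivalent, and they imply $\mathrm{FPT}=\mathrm{W[SAT]}$.
\begin{enumerate}[(1)]
\item $\DC\subseteq\Ptime$.
\item The Littlestone dimension can be computed in polynomial time.
\item The Littlestone dimension can be approximated within factor $2-\varepsilon$ in polynomial time.
\item Given an $n$-vertex graph with an elimination forest of depth $s$, one can decide its 3-colorability in time $2^{\Oh(\sqrt s)}\cdot n^{\Oh(1)}$.
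\end{enumerate}
\end{corollary}

\subparagraph*{Nearly optimal online learners.}
An exactly optimal learner runs in polynomial time if and only if the dimension can be computed in polynomial time~\cite{FL98,Littlestone88}. Hardness of approximation does not by itself say anything about learners that are only approximately optimal, and Manurangsi and Rubinstein~\cite[Section~1.1]{MR17} ask whether these can be efficient. For factors below $2$, our construction gives an answer.

\begin{theorem}\label{thm:learner}
Let $\varepsilon\in(0,1]$. There is a learner computed by polynomial-size circuits that makes at most $(2-\varepsilon)\Ldim(\Hc)$ mistakes on every nonempty class $\Hc$ given as a matrix if and only if $\DC\subseteq\Ppoly$.
\end{theorem}

Theorem~\ref{thm:learner} and the two corollaries are proved in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[i,j]$ denotes an interval of integers. Binary strings are viewed as nodes of the binary tree, with the empty string $\emp$ as the root. We write $u\preceq v$ if $u$ is a prefix of $v$, and $u\prec v$ if it is a proper prefix. The $t$th bit of $w$ is $w_t$, and $w_{<t}=w_1\ldots w_{t-1}$.

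\subparagraph*{Concept classes.}
A \emph{class} is a set $\Hc\subseteq\{0,1\}^X$, where $X$ is a finite set of points. It is given as a matrix, possibly with repeated rows. We identify a concept with the set of points where it equals $1$. The \emph{VC dimension} of $\Hc$ is the largest size of a set of points on which $\Hc$ realizes all $0/1$ patterns.

A point $x$ \emph{splits} $\Hc$ into two parts: the concepts that contain $x$ and those that do not. The definition of the Littlestone dimension can be restated recursively. We have $\Ldim(\Hc)\geq0$ if $\Hc\neq\emptyset$, and $\Ldim(\emptyset)=-1$. For $d\geq 1$, we have $\Ldim(\Hc)\geq d$ if and only if some point splits $\Hc$ into two parts of dimension at least $d-1$. Hence $\Ldim$ is monotone under inclusion, and a class of dimension at least $d\geq 0$ has at least $2^d$ concepts. By binary search, a chain of $2^d$ sets under strict inclusion has dimension $d$.

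A \emph{learner} for $\Hc$ receives points one by one. It deterministically predicts the label of each point and is then told the correct label. Its \emph{mistake bound} is the largest number of wrong predictions on a sequence labelled according to some concept of $\Hc$.

\begin{theorem}[Littlestone~\cite{Littlestone88}]\label{thm:littlestone}
The least mistake bound of a learner for a nonempty class $\Hc$ is $\Ldim(\Hc)$. It is attained by always predicting a label for which the class of concepts consistent with this label and with all earlier ones has the largest Littlestone dimension.
\end{theorem}

In Theorem~\ref{thm:learner}, the circuits compute the prediction from the matrix, the labelled points seen so far, and the current point.

\subparagraph*{Graphs and colorings.}
A rooted forest $F$ on the vertices of a graph $G$ is an \emph{elimination forest} of $G$ if the endpoints of every edge of $G$ are an ancestor and a descendant in $F$. Its \emph{depth} is the largest number of vertices on a root-to-leaf path. A \emph{coloring} of a set $W\subseteq V(G)$ is any map $W\to\{1,2,3\}$. Colorings $a$ of $W$ and $a'$ of $W'$ \emph{clash} if $a(u)=a'(u')$ for some edge $uu'$ with $u\in W$ and $u'\in W'$. When we speak of two clashing colorings, we always allow them to be one and the same; thus an improper coloring clashes with itself.

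\subparagraph*{Complexity theory.}
The stack of a $\DC$ machine is changed only by pushing and popping, but it can be read like an input tape. In the problem \SC{} we are given a graph $G$ on $n\geq 2$ vertices with an elimination forest of depth at most $\log^2 n$, and we ask whether $G$ has a proper 3-coloring. Both of our reductions start from this problem.

\begin{theorem}[Pilipczuk and Wrochna~\cite{PW18}]\label{thm:pw}
\SC{} is $\DC$-complete under logspace reductions.
\end{theorem}

\section{A coloring game on the binary tree}\label{sec:game}

Fix an instance $(G,F)$ of \SC{} with $n$ vertices, and let $\ell=\lceil\log n\rceil$ and $h=4\ell+1$. Suppose that each node $v\in\{0,1\}^{<h}$ has a \emph{bag} $\beta(v)\subseteq V(G)$. The \emph{coloring game} starts at $\emp$ and lasts $h$ rounds. At a node $v$, Prover answers with a coloring of $\beta(v)$, and then Refuter moves to $v0$ or to $v1$. Refuter wins if two of the answers clash. If $G$ is 3-colorable, then Prover wins by answering according to one proper coloring. We need small bags for which the converse holds.

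The proof walks down $F$, naming the steps by strings of total length $\Oh(\log n)$. Bodlaender, Groenland, and Pilipczuk~\cite{BGP23} use this technique to verify binary constraint satisfaction problems along an elimination tree with few universal bits; related normal forms for stack machines appear in~\cite{AG10,PW18}. We combine it with heavy paths~\cite{ST83}, so that the number of rounds is logarithmic as well.

\begin{lemma}\label{lem:game}
In logarithmic space one can compute bags of size at most $\ell$ such that, if $G$ is not 3-colorable, then Refuter has a winning strategy in the coloring game.
\end{lemma}

\begin{proof}
Make all roots of $F$ but one into children of the remaining root. Now $F$ is an elimination tree with at most $\ell^2$ edges on each root-to-leaf path. For a vertex $u$, let $F_u$ be the vertex set of its subtree and let $A_u$ be the set of its strict ancestors. The \emph{heavy child} of $u$ is the child with the largest subtree. Here and below, ties are broken by the input order.

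Let $P(u)$ be the vertex set of the path that starts at $u$ and follows heavy children until it has $\ell$ vertices or reaches a leaf. An \emph{exit} of $u$ is a vertex outside $P(u)$ whose parent is in $P(u)$. The subtrees of the exits partition $F_u\setminus P(u)$. Order the exits by nonincreasing size of their subtrees. Then the $i$th exit $u'$ satisfies $|F_{u'}|\leq|F_u|/i$.

A \emph{route} is a sequence $u_0,\ldots,u_q$ in which $u_0$ is the root of $F$ and each $u_j$ is an exit of $u_{j-1}$, say the $i_j$th one. Then $i_1\cdots i_q\leq n$. If $u_j$ is a heavy child, it lies $\ell$ levels below $u_{j-1}$. Otherwise $|F_{u_j}|\leq|F_{u_{j-1}}|/2$. Each case occurs at most $\ell$ times, so $q\leq2\ell$.

Let $\gamma(i)$ be the Elias code of $i$, that is, $\lfloor\log i\rfloor$ zeros followed by the binary expansion of $i$. This code is prefix-free and $|\gamma(i)|=2\lfloor\log i\rfloor+1$. The \emph{address} of the route is $\gamma(i_1)\ldots\gamma(i_q)$. It determines the route and has length at most $2\log n+q<h$. We give this address the bag $P(u_q)$, and we give empty bags to all other nodes. Subtree sizes, heavy children, and the $i$th exit of a vertex are computable in logarithmic space. So is $\beta(v)$, since we can parse $v$ while storing only the last vertex of the route.

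Suppose that $G$ is not 3-colorable. Refuter moves from address to address. On arriving at the address of a route ending in $u$, she maintains the following invariant: Prover has colored $A_u$, and this coloring does not extend to a proper coloring of $G[A_u\cup F_u]$. This holds at the start. Prover now colors $P(u)$. If the resulting coloring of $A_u\cup P(u)$ is improper, two answers clash and Refuter has won. Assume that it is proper. For every exit $u'$, the neighbors of $F_{u'}$ outside $F_{u'}$ lie in $A_{u'}\subseteq A_u\cup P(u)$. If the coloring of $A_{u'}$ extended properly to $F_{u'}$ for every exit $u'$, these extensions together would contradict the invariant. So the invariant holds for some exit, say the $i$th, and Refuter spells out $\gamma(i)$. Since routes have bounded length, she wins.
\end{proof}

From now on, $\beta$ denotes the bags of Lemma~\ref{lem:game}. We put $\beta(v)=\emptyset$ whenever $|v|\geq h$.

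\section{\texorpdfstring{$\DC$}{DC1}-completeness for Littlestone Dimension}\label{sec:exact}

Theorem~\ref{thm:exact} follows from three lemmas: hardness (Lemma~\ref{lem:hard}), membership (Lemma~\ref{lem:member}), and an algorithm for VC dimension $1$ (Lemma~\ref{lem:vc1}).

\subsection{Hardness}

In the definition of $\Ldim$, the points may be used in any order, whereas the coloring game has a fixed order of moves. We pad the class with chains of suitable lengths, so that a point used out of turn leaves too few concepts in one of its two parts.

\begin{lemma}\label{lem:hard}
\LD{} is $\DC$-hard on classes of VC dimension at most $2$.
\end{lemma}

\begin{proof}
We reduce from \SC{}. For a node $v$, let $X_v$ be the set of pairs $(v,a)$ where $a$ is a coloring of $\beta(v)$. We regard $X_v$ as the set of Prover's moves at $v$. It is nonempty and has at most $3^\ell$ elements.

First we prolong the game so that Refuter has to name the clash. Let $h'=h+2\lceil\log h\rceil+4\ell$, and call the strings of length $h'$ \emph{leaves} and the shorter ones \emph{internal nodes}. For each $u\in\{0,1\}^h$, list all pairs $\{x,x'\}\subseteq\bigcup_{v\prec u}X_v$, possibly with $x=x'$, whose colorings clash. There are at most $(h3^\ell)^2\leq2^{h'-h}$ of them. Assign the $i$th pair to the $i$th leaf below $u$. The \emph{long game} is played like the coloring game, but for $h'$ rounds, and Prover loses exactly when the final leaf has an assigned pair and he has played both of its members. By Lemma~\ref{lem:game}, Prover wins the long game if and only if $G$ is 3-colorable.

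For a node $v$ with $|v|\leq h'$, put
\[
j_v=h'-|v|,\qquad d_v=2j_v+2,\qquad
q_v=\begin{cases}2^{d_v-1}&\text{if $v$ is internal,}\\ 4&\text{if $v$ is a leaf.}\end{cases}
\]
The points \emph{owned} by $v$ are new points $s_v$ and $y_{v,1},\ldots,y_{v,q_v-1}$ and, if $v$ is internal, the elements of $X_v$. Define
\[
U_v=\{s_u\colon u\preceq v\}\cup\bigcup_{u\prec v}X_u,
\qquad
f_{v,i}=U_v\cup\{y_{v,1},\ldots,y_{v,i}\}\quad\text{for }i\in[0,q_v-1].
\]
The class $\Hc$ consists of all the sets $f_{v,i}$, with one change. If $v$ is a leaf with an assigned pair $\{x,x'\}$, then $f_{v,0}=U_v$ is replaced by the \emph{punctured} concepts $U_v\setminus\{x\}$ and $U_v\setminus\{x'\}$. As $h'=\Oh(\log n)$, the matrix of $\Hc$ has polynomial size and is computable in logarithmic space.

\begin{claim}
The VC dimension of $\Hc$ is at most $2$.
\end{claim}
\begin{claimproof}
Suppose that all patterns are realized on three points. Then these points lie in one set $f_{v,i}$. Arrange the points of $f_{v,i}$ into an ordered list of groups: first $\{s_u\},X_u$ for the nodes $u\prec v$ from the root down, then $\{s_v\},\{y_{v,1}\},\ldots,\{y_{v,i}\}$. Any set $f_{v',i'}$ that meets one of these groups contains this group and all earlier ones. Among the three points choose one, $z$, in the latest group. Every concept is obtained from some $f_{v',i'}$ by deleting at most one point. So no concept contains $z$ and misses both other points, a contradiction.
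\end{claimproof}

Let $\Hc_v$ be the set of concepts containing $s_v$. These are the concepts created for the nodes $u\succeq v$. All their points lie in $U_v$ or are owned by nodes $u\succeq v$.

\begin{claim}\label{cl:count}
We have $|\Hc_v|\leq2^{d_v}+2^{j_v}<2^{d_v+1}$. Every point other than $s_v$ that is owned by a node $u\succeq v$ lies in fewer than $2^{d_v}$ concepts.
\end{claim}
\begin{claimproof}
A leaf has at most $5$ concepts. For an internal node, induction gives
\[
|\Hc_{v0}\cup\Hc_{v1}|\leq 2(2^{d_v-2}+2^{j_v-1})=2^{d_v-1}+2^{j_v}<2^{d_v},
\]
and $v$ contributes $2^{d_v-1}$ further concepts. This proves the first statement. A point $y_{v,i}$ lies in fewer than $q_v\leq2^{d_v}$ concepts. The remaining points in the second statement lie only in concepts from $\Hc_{v0}\cup\Hc_{v1}$.
\end{claimproof}

A \emph{history} at $v$ is a set $A$ consisting of one point from $X_u$ for each $u\prec v$. Let $\Hc_v[A]=\{f\in\Hc_v\colon A\subseteq f\}$.

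\begin{claim}\label{cl:exact}
Prover wins the long game from node $v$ with history $A$ if and only if $\Ldim(\Hc_v[A])\geq d_v$.
\end{claim}
\begin{claimproof}
We use induction on $j_v$. Let $v$ be a leaf, so $d_v=2$. The class $\Hc_v[A]$ contains the chain $f_{v,1}\subsetneq f_{v,2}\subsetneq f_{v,3}$. If Prover has lost, it contains nothing else, so its dimension is less than $2$. Otherwise it also contains $U_v$ or a punctured concept, which extends the chain to four sets.

Now let $v$ be internal, and suppose that Prover wins by playing $x\in X_v$. Put $A'=A\cup\{x\}$. The concepts of $\Hc_v[A]$ that miss $x$ include the chain $f_{v,0},\ldots,f_{v,q_v-1}$, which has dimension $d_v-1$. Those that contain $x$ form the class
\[
\Hc'=\Hc_{v0}[A']\cup\Hc_{v1}[A'].
\]
The point $s_{v0}$ splits $\Hc'$ into the two displayed parts, and by induction each has dimension at least $d_v-2$. Hence $\Ldim(\Hc_v[A])\geq d_v$.

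Conversely, suppose that a point $x$ splits $\Hc_v[A]$ into parts of dimension at least $d_v-1$. Each part then has at least $2^{d_v-1}=2^{2j_v+1}$ concepts. This excludes the following points.
\begin{itemize}
\item A point of $U_v$ is missed only by punctured concepts of $\Hc_v$, at most one per leaf, so by at most $2^{j_v}$ of them.
\item A point $y_{v,i}$ lies in fewer than $q_v=2^{d_v-1}$ concepts.
\item A point owned by a node $u\succ v$ lies only in concepts of $\Hc_{v0}$ or only in concepts of $\Hc_{v1}$. By Claim~\ref{cl:count}, each of these classes has fewer than $2^{d_v-1}$ concepts.
\end{itemize}
Therefore $x\in X_v$. Define $A'$ and $\Hc'$ as above. Since $\Ldim(\Hc')\geq d_v-1$, some point $x'$ splits $\Hc'$ into parts of dimension at least $d_v-2$, and hence of size at least $2^{d_v-2}=2^{2j_v}$. A point of $U_v\cup X_v$ is missed by at most $2^{j_v}<2^{2j_v}$ concepts of $\Hc'$. So $x'$ is owned by a node $u\succ v$. Claim~\ref{cl:count}, applied to $v0$ and $v1$, now shows that $x'\in\{s_{v0},s_{v1}\}$. Thus the two parts are $\Hc_{v0}[A']$ and $\Hc_{v1}[A']$. By induction, $x$ is a winning move for Prover.
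\end{claimproof}

At the root, Claim~\ref{cl:exact} says that $G$ is 3-colorable if and only if $\Ldim(\Hc)\geq2h'+2$. The lemma follows by Theorem~\ref{thm:pw}.
\end{proof}

\subsection{Membership results}

\begin{lemma}\label{lem:member}
\LD{} is in $\DC$.
\end{lemma}
\begin{proof}
Let $n$ be the size of the input. Reject if the matrix has fewer than $2^d$ rows, so that from now on $d\leq\log n$. Traverse the complete binary tree with $2^d$ leaves depth-first, guessing a point on first entering an internal node. The stack holds the points and turns on the path to the current node, which takes $\Oh(\log^2n)$ bits. At each leaf, guess a row and compare it with the stack, rejecting if they disagree. The machine uses polynomial time and logarithmic working space.
\end{proof}

The next proof starts from the known tree structure of classes of VC dimension $1$; see~\cite{BenDavid15}.

\begin{lemma}\label{lem:vc1}
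\LD{} is solvable in polynomial time on classes of VC dimension at most $1$.
\end{lemma}
\begin{proof}
We may assume that $2^d\leq|\Hc|$. Complementing a column changes neither dimension, so we may also assume that the all-zero concept is in $\Hc$. Let $S_x=\{f\in\Hc\colon f(x)=1\}$. On any two points some pattern other than $(0,0)$ is missing, so any two sets $S_x$ are disjoint or nested. Hence $\Hc$ and the distinct nonempty sets $S_x$ form a rooted tree $R$ under inclusion. Place each concept at the smallest node containing it. The splits of $\Hc$ by nonconstant points are exactly the splits obtained by deleting an edge of $R$.

Given a labelling of the edges of $R$ with numbers from $[0,d]$, an \emph{$i$-component} is a component that remains after deleting all edges with labels larger than $i$. It is \emph{satisfied} if $i=0$ and it holds a concept, or if $i\geq1$ and it contains an edge labelled $i$. We claim that $\Ldim(\Hc)\geq d$ if and only if some labelling satisfies all $i$-components for all $i\in[0,d]$.

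Given such a labelling, an $i$-component with $i\geq 1$ contains an edge labelled $i$, and it contains an $(i-1)$-component on each side of this edge. By induction, its concepts form a class of dimension at least $i$. Conversely, let the concepts in a subtree of $R$ form a class of dimension at least $i$. If $i=0$, label all edges of the subtree with $0$. Otherwise some edge of the subtree splits this class into parts of dimension at least $i-1$. Label this edge with $i$ and recurse on both sides. This proves the claim.

We look for a labelling bottom-up, attaching children one at a time. For a partial tree with top node $z$, consider the labellings in which all components avoiding $z$ are satisfied. We store the set of vectors $\alpha\in\{0,1\}^{[0,d]}$ that they produce, where $\alpha_i$ tells whether the $i$-component of $z$ is satisfied. A child with vector $\alpha'$ may be attached by an edge labelled $i$ exactly when $\alpha'_t=1$ for all $t<i$. This replaces $\alpha_t$ by $\alpha_t\vee\alpha'_t$ for all $t\geq i$ and, if $i\geq1$, sets $\alpha_i$ to $1$. We accept if the all-one vector occurs for the whole tree. There are only $2^{d+1}\leq2|\Hc|$ vectors, so the time is polynomial.
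\end{proof}

\section{\texorpdfstring{$\DC$}{DC1}-hardness of approximation}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}, again by a reduction from \SC{}. For no-instances we bound the dimension by designing a learner. A concept will be, up to small changes, a string of $\Oh(\log n)$ bits. By predicting the complement of a codeword, the learner forces the adversary to choose between letting the string correlate with this codeword and giving up almost half of the mistakes. So the learner has a noisy channel, over which it can send Refuter's moves.

Section~\ref{sec:code} supplies the code. In Section~\ref{sec:phase} we play the coloring game over this channel, assuming that the adversary is almost honest. In Section~\ref{sec:class} we build a class in which dishonesty does not help. The approach is related to coding with feedback~\cite{Berlekamp64} and to Drucker's use of interactive coding to make debates resilient to errors~\cite{Drucker11}. Manurangsi and Rubinstein~\cite{MR17} also let some labels select the tests that a concept performs.

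Throughout the section, $k\geq2$ is a fixed integer and $L=2k^2$. Constants hidden in the $\Oh$-notation may depend on $k$.

\subsection{A list-decodable code}\label{sec:code}

The following lemma is standard. It combines a construction of Alon, Goldreich, H{\aa}stad, and Peralta~\cite{AGHP92} with the Johnson bound.

\begin{lemma}\label{lem:code}
There is a constant $m_0$ such that for every power of two $m\geq m_0$ there is a map $\Enc_m\colon[0,m^3-1]\to\{0,1\}^m$, computable in space $\Oh(m)$, with the following property. Say that $y\in\{0,1\}^m$ \emph{selects} a message $\tau$ if $y$ and $\Enc_m(\tau)$ agree in more than $(1+\frac1k)\frac m2$ positions. Then every $y$ selects at most $L$ messages.
\end{lemma}
\begin{proof}
Let $g=3\log m$, and let $q$ be the least power of two with $q\geq2k^2g$. For large $m$, the number $q^2$ divides $m$. View the bits of $\tau$ as the coefficients of a polynomial $P_\tau$ of degree less than $g$ over $\mathbb F_q$, and identify $\mathbb F_q$ with $\mathbb F_2^{\log q}$ as a vector space. The codeword lists the inner products $P_\tau(\alpha)\cdot\xi\in\mathbb F_2$ for all $\alpha,\xi\in\mathbb F_q$, each repeated $m/q^2$ times.

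Regard strings as unit vectors with entries $\pm1/\sqrt m$. The inner product of the codewords of $\tau\neq\tau'$ is the fraction of $\alpha$ with $P_\tau(\alpha)=P_{\tau'}(\alpha)$, so it is at most $1/(2k^2)$. Suppose that $y$ selects $N\geq1$ messages, and let $z$ be the sum of their codewords. Then
\[
(N/k)^2<\langle y,z\rangle^2\leq\|z\|^2\leq N+N^2/(2k^2),
\]
which gives $N<2k^2$.
\end{proof}

\subsection{Playing the game over a noisy channel}\label{sec:phase}

Define the constants
\[
c=2kL,\qquad K=4(L+1),\qquad Q=2K^k,
\]
and let $b$ be the least power of two with $b\geq\max\{m_0,Q,(3c+1)k\}$. Given the instance $(G,F)$, let $T$ be the least power of two with $T\geq k(c+1)h$, and put $m=bT$. Thus $m=\Oh(\log n)$.

We will define a set $B(p)\subseteq V(G)$ for each $p\in\{0,1\}^{<m}$. A \emph{query} is a pair $(p,a)$, where $a$ is a coloring of $B(p)$. Its \emph{position} is $|p|+1$. A sequence of queries with distinct positions is \emph{almost honest} for $w\in\{0,1\}^m$ if, apart from at most $c$ \emph{exceptional} queries, all strings $p$ are prefixes of $w$ and no two colorings clash. The positions may come in any order. A \emph{predictor} receives the queries one by one and guesses, after each query, the bit of $w$ at its position. It is deterministic and sees nothing but the queries.

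\begin{lemma}\label{lem:phase}
In logarithmic space one can compute sets $B(p)$ of size at most $Q\ell$ with the following property. If $G$ is not 3-colorable, then there is a predictor that makes at most $(\frac12+\frac4k)m$ wrong guesses, for every $w\in\{0,1\}^m$ and every sequence that is almost honest for $w$.
\end{lemma}

\begin{proof}
Divide the positions into $T$ \emph{blocks} of length $b$, numbered from $0$. A string determines lists $\Lambda_0,\Lambda_1,\ldots$ of nodes of the binary tree. Each list is indexed by all nonnegative integers, and $\Lambda_j$ depends only on blocks $0,\ldots,j-1$. A query will have to color the bags of the first $Q$ nodes of the current list, and a block that selects a message will move some nodes towards the front.

All entries of $\Lambda_0$ are $\emp$. Define four \emph{moves} by
\[
\mu_0(v)=v0,\qquad\mu_1(v)=v1,\qquad\mu_2(v)=v,\qquad\mu_3(v)=\emp.
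\]
Let $\sigma_1,\ldots,\sigma_L$ be the messages in $[0,Q-1]$ that block $j$ selects under $\Enc_b$, in increasing order and padded with zeros. Every nonnegative integer can be written uniquely as $Kr+4i+e$ with $r\geq0$, $i\in[0,L]$, and $e\in[0,3]$. Set
\[
\Lambda_{j+1}(Kr+4i+e)=
\begin{cases}
\mu_e(\Lambda_j(r))&\text{if }i=0,\\
\mu_e(\Lambda_j(Qr+\sigma_i))&\text{if }i\geq1.
\end{cases}
\]
A query $(p,a)$ has its position in block $j=\lfloor|p|/b\rfloor$, and $p$ determines $\Lambda_j$. We put
\[
B(p)=\bigcup_{r\in[0,Q-1]}\beta(\Lambda_j(r)).
\]
To compute $\Lambda_j(r)$ for $r<Q$, unwind the recursion. The indices stay below $Q^{T+1}$ and at most $T$ moves are collected, so $\Oh(\log n)$ bits suffice.

Any sequence $e_0,\ldots,e_{T-1}\in[0,3]$ can be followed through the lists. Let $v_0=\emp$ and $v_{j+1}=\mu_{e_j}(v_j)$. Given a string, define \emph{ranks} $r_j$ as follows. Put $r_0=0$. Call block $j$ \emph{heard} if $r_j\bmod Q$ equals one of its messages $\sigma_i$, and in this case take the least such $i$. Put
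\[
r_{j+1}=
\begin{cases}
K\lfloor r_j/Q\rfloor+4i+e_j&\text{if block $j$ is heard,}\\
Kr_j+e_j&\text{otherwise.}
\end{cases}
\]
By induction, $\Lambda_j(r_j)=v_j$, whatever the string is.

\begin{claim}\label{cl:rank}
At most $T/k$ blocks $j$ are heard and have $r_j\geq Q$.
\end{claim}
\begin{claimproof}
We always have $r_{j+1}+1\leq K(r_j+1)$. For each of the $N$ blocks in question,
\[
r_{j+1}+1\leq K(\lfloor r_j/Q\rfloor+1)\leq2Kr_j/Q\leq K^{1-k}(r_j+1).
\]
Hence $1\leq r_T+1\leq K^{T-kN}$.
\end{claimproof}

Assume that $G$ is not 3-colorable, and fix a winning strategy for Refuter. The predictor stores $e_0,\ldots,e_{T-1}$, all initially equal to $2$, and a play of the coloring game, initially empty. It handles a query $(p,a)$ in block $j$ by the first applicable rule.
\begin{itemize}
\item The query is \emph{late} if at least $2c+1$ previous queries lie in blocks after $j$. The strings of these queries all contain a bit at the current position. The predictor guesses the majority of these bits.
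\item The query is \emph{early} if at most $2c$ previous queries lie in block $j$. The predictor guesses $0$.
\item Otherwise the query is \emph{timely}. The predictor computes $r_j$ from $p$ and $e_0,\ldots,e_{j-1}$. It guesses the opposite of the bit of $\Enc_b(r_j\bmod Q)$ at the query's place within the block.
\end{itemize}
If the query is timely, the computed rank is less than $Q$, and no query of block $j$ has been \emph{read} yet, then the predictor reads this one, as follows. We have $\beta(v_j)\subseteq B(p)$, and the restriction of $a$ to $\beta(v_j)$ is taken as Prover's next answer. If two answers of the current play now clash, the predictor ends this play, starts a new one, and sets $e_j=3$. Otherwise it sets $e_j\in\{0,1\}$ to Refuter's reply.

A timely query is preceded by $2c+1$ queries in its block, so all subsequent queries in earlier blocks are late. Timely queries therefore arrive in nondecreasing order of blocks. This has two consequences for a timely query in block $j$. First, $e_0,\ldots,e_{j-1}$ already have their final values. Second, if the query is read, then $v_j$ is indeed the current node of the play.

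Now fix $w$ and a sequence that is almost honest for $w$. Since Refuter's strategy is winning, a play ends at its $h$th answer at the latest. Each play that ends has read an exceptional query, and different plays read different queries. Hence at most $(c+1)h\leq T/k$ queries are read.

We count the wrong guesses. There are none on late queries, as at most $c$ of the strings consulted are not prefixes of $w$. The number of early or exceptional queries is at most $(2c+1)T+c\leq m/k$. Every other query is timely and not exceptional, so the rank computed for it is the rank $r_j$ defined by $w$ and the final values $e_0,\ldots,e_{T-1}$. A block containing such a query is of one of three kinds.
\begin{itemize}
\item It has $r_j<Q$. Then one of its queries is read, so there are at most $T/k$ such blocks.
\item It is heard and has $r_j\geq Q$. By Claim~\ref{cl:rank}, there are at most $T/k$ such blocks.
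\item It is not heard. Then this block of $w$ does not select $r_j\bmod Q$. On the queries under consideration, a guess is wrong only where $w$ agrees with the codeword, so at most $(1+\frac1k)\frac b2$ times.
\end{itemize}
The total is at most $\frac mk+\frac{2m}k+(1+\frac1k)\frac m2\leq(\frac12+\frac4k)m$.
\end{proof}

\subsection{The concept class}\label{sec:class}

Put $D=km$. We divide the positions $[1,D]$ into $k$ \emph{phases} of length $m$, and accordingly write $w\in\{0,1\}^D$ as $w^1\ldots w^k$. Each phase carries one copy of the construction above. It can also select pairs of positions to be checked, which lets the learner make use of dishonesty in an earlier phase.

Write each $p\in\{0,1\}^{<D}$ as $p=p'p''$, where $m$ divides $|p'|$ and $|p''|<m$. A \emph{point} is a pair $(p,a)$ in which $a$ is a coloring of $B(p'')$. Its \emph{position} is $|p|+1$ and its \emph{context} is $p'$.

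Since $m\geq k^2$, we may identify the pairs in $[1,D]^2$ with distinct messages of $\Enc_m$. For $w\in\{0,1\}^D$, let $S(w)$ be the set of positions occurring in a pair selected by one of $w^1,\ldots,w^k$. By Lemma~\ref{lem:code}, $|S(w)|\leq2kL=c$. A \emph{record} for $w$ is a map $\rho$ that assigns to each $t\in S(w)$ a point $\rho(t)=(w_{<t},a_t)$, so that no two of the colorings $a_t$ clash. For every $w$ and every record $\rho$ for $w$, the class $\Hc(G,F)$ has a concept $f_{w,\rho}$. Its value on a point $x$ at position $t$ is
\[
f_{w,\rho}(x)=
\begin{cases}
0&\text{if the context of $x$ is not a prefix of $w$,}\\
1-w_t&\text{if the context is a prefix of $w$, $t\in S(w)$, and $x\neq\rho(t)$,}\\
w_t&\text{otherwise.}
\end{cases}
\]
Points, strings $w$, and records all have $\Oh(\log n)$ bits. By Lemmas~\ref{lem:code} and~\ref{lem:phase}, the matrix of $\Hc(G,F)$ is computable in logarithmic space.

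\begin{observation}\label{obs:realizable}
Let $w\in\{0,1\}^D$, and let $x_t=(w_{<t},a_t)$ for $t\in[1,D]$ be points such that no two colorings $a_t$ clash. Then some $f\in\Hc(G,F)$ satisfies $f(x_t)=w_t$ for all $t$.
\end{observation}

Indeed, one can take $f_{w,\rho}$ with $\rho(t)=x_t$.

\begin{lemma}\label{lem:gap}
If $G$ is 3-colorable, then $\Ldim(\Hc(G,F))\geq D$. Otherwise $\Ldim(\Hc(G,F))\leq(\frac12+\frac6k)D$.
\end{lemma}

\begin{proof}
If $\varphi$ is a proper coloring of $G$, write the point $(p,\varphi|_{B(p'')})$ at each node $p\in\{0,1\}^{<D}$. By Observation~\ref{obs:realizable}, every branch is realized by a concept.

Suppose that $G$ is not 3-colorable. By Theorem~\ref{thm:littlestone}, it suffices to give a learner with the stated mistake bound. Let $f_{w,\rho}$ be the unknown concept. Since the learner can remember labels, we may assume that no point is presented twice.

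The learner maintains a prefix $\pi=w^1\ldots w^{i-1}$ of $w$, initially empty. We call $i$ the \emph{current phase}. On a point whose context is not a prefix of $\pi$, it predicts $0$. If this is wrong, the context is a prefix of $w$ longer than $\pi$, and it becomes the new $\pi$. There are fewer than $k$ such mistakes.

Call all other points \emph{visible}, with reference to the value of $\pi$ when they arrive. Their contexts are prefixes of $w$. A visible point is \emph{fresh} if it lies in the current phase and is the first visible point at its position.

On a visible point at position $t$ that is not fresh, the learner repeats the label of the previous visible point at position $t$. If there is none, then $t\leq|\pi|$ and the learner predicts $w_t$. For $t\notin S(w)$, all visible points at $t$ have label $w_t$, so these predictions are correct. For $t\in S(w)$, all of them except possibly one have label $1-w_t$, so at most three of these predictions are wrong. This accounts for at most $3c$ mistakes.

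It remains to handle fresh points. A fresh point at position $t$ is \emph{truthful} if its label is $w_t$. The others occupy distinct positions of $S(w)$, so there are at most $c$ of them. We say that a phase \emph{yields the trap} $(s,t)$ in either of the following cases:
\begin{itemize}
\item $s=t$, and the phase has a truthful point $(p,a)$ at position $t$ with $p\not\preceq w$;
\item the phase has truthful points at positions $s$ and $t$, possibly equal, whose colorings clash.
\end{itemize}

\begin{claim}\label{cl:trap}
A trap is selected by none of $w^1,\ldots,w^k$.
\end{claim}
\begin{claimproof}
Otherwise $s,t\in S(w)$. By the definition of $f_{w,\rho}$, the truthful points at $s$ and $t$ are then $\rho(s)$ and $\rho(t)$. But the strings in a record are prefixes of $w$, and its colorings do not clash.
\end{claimproof}

When phase $i$ stops being current, $\pi$ includes $w^1\ldots w^i$. So the learner can tell whether the phase has yielded a trap. It keeps the first trap that it finds. Its predictions on fresh points are as follows.
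\begin{itemize}
\item In a phase that it enters without a trap, it starts a new copy of the predictor of Lemma~\ref{lem:phase}. For each fresh point $(p,a)$ it submits the query $(p'',a)$ and follows the guess.
\item In a phase that it enters with a trap $\tau$, it predicts the opposite of the corresponding bit of $\Enc_m(\tau)$.
\end{itemize}

We count the predictions on fresh points that differ from the corresponding bit of $w$. Suppose that phase $i$ is entered without a trap and yields none. Then its queries are almost honest for $w^i$, the exceptional ones being those from points that are not truthful. So the count for this phase is at most $(\frac12+\frac4k)m$. For a phase entered with a trap, the count is at most $(1+\frac1k)\frac m2$ by Claim~\ref{cl:trap}. At most one phase is entered without a trap and yields one, and its count is at most $m$. Phases that are never current have no fresh points.

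Every mistake on a truthful point has now been counted. Since $k+4c\leq(3c+1)k\leq m$, the total number of mistakes is at most
\[
k\Bigl(\frac12+\frac4k\Bigr)m+m+k+3c+c\leq\Bigl(\frac12+\frac6k\Bigr)D.\qedhere
\]
\end{proof}

Theorem~\ref{thm:gap} follows from Theorem~\ref{thm:pw} and Lemma~\ref{lem:gap} by taking $k\geq6/\varepsilon$.

\section{Consequences for algorithms and online learners}\label{sec:consequences}

In this section, given $\varepsilon\in(0,1]$, we use the construction of Section~\ref{sec:gap} with $k\geq24/\varepsilon$. Then
\begin{equation}\label{eq:ratio}
(2-\varepsilon)\Bigl(\frac12+\frac6k\Bigr)<1.
\end{equation}

\subsection{Limited nondeterminism and polynomial time}

A $\DC$ machine can guess $\Oh(\log^2n)$ bits onto its stack and then run any logspace test on these bits and the input. We use this in both proofs below.

\begin{proof}[Proof of Corollary~\ref{cor:lognp}]
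The class $\LOGNP$ is closed under polynomial-time reductions, so the assumption and Theorem~\ref{thm:exact} give $\DC\subseteq\LOGNP$. Recall from~\cite{FGW06} that $\LOG[3]=\LOGNP$, and that each $\LOG[t]$ is the closure under polynomial-time reductions of certain problems of the following form: does a given structure have a subset of a given, at most logarithmic, size that satisfies a fixed first-order formula? The subset takes $\Oh(\log^2n)$ bits, and the formula can be evaluated in logarithmic space. So these problems are in $\DC$, and $\LOG[t]\subseteq\LOGNP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Lemma~\ref{lem:member} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. By~\eqref{eq:ratio}, a $(2-\varepsilon)$-approximation distinguishes the two cases of Lemma~\ref{lem:gap}, so $(3)\Rightarrow(1)$. Theorem~\ref{thm:pw} gives $(4)\Rightarrow(1)$. For $(1)\Rightarrow(4)$, add isolated vertices until the graph has at least $2^{\lceil\sqrt s\rceil}$ vertices, and solve the resulting instance of \SC{} in polynomial time.

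Finally, assume (1), and consider the $\mathrm{W[SAT]}$-complete problem of satisfying an $n$-variable Boolean formula with exactly $\kappa$ true variables. Restricted to $\kappa\leq\log n$, it is in $\DC$ and hence in $\Ptime$. If $\kappa>\log n$, there are at most $2^{2^\kappa}$ assignments to try. So the problem is fixed-parameter tractable.
\end{proof}

\subsection{Nearly optimal learners}

To force many mistakes on $\Hc(G,F)$, an adversary needs to know a coloring. However, a single run uses the colors of only $\Oh(\log^2n)$ vertices. We exploit this by hiding an instance among others whose colorings are given as advice. The advice is chosen by a covering argument like the one in Ko's proof that P-selective sets have small circuits~\cite{Ko83}.

\begin{proof}[Proof of Theorem~\ref{thm:learner}]
If $\DC\subseteq\Ppoly$, then by Lemma~\ref{lem:member} the optimal learner of Theorem~\ref{thm:littlestone} has polynomial-size circuits.

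Conversely, fix a learner as in the statement. We construct polynomial-size circuits for the instances of \SC{} with vertex set $[1,n]$. Given $n$ such instances $I_1,\ldots,I_n$, their disjoint union $(G,F)$ is again an instance of \SC{}. For a coloring $\varphi$ of $G$, define the following \emph{run} of the learner on $\Hc(G,F)$. Start with $p=\emp$. In each of $D$ steps, present the point $(p,\varphi|_{B(p'')})$, announce the label opposite to the prediction, and append this label to $p$. The run consults $\varphi$ on at most $DQ\lceil\log(n^2)\rceil=\Oh(\log^2n)$ vertices. For large $n$ it therefore touches at most half of the instances.

A \emph{test} consists of an index $i\in[1,n]$ and of yes-instances $I_j$, for all $j\neq i$, together with proper colorings of them. To apply it to an instance $I$, put $I_i=I$ and carry out the run. Reject if the run needs the color of a vertex of $I_i$, and accept otherwise. A test is computed by a polynomial-size circuit.

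A test accepts only yes-instances. Indeed, in an accepting run no two of the presented colorings clash. By Observation~\ref{obs:realizable}, the labels agree with a concept of $\Hc(G,F)$. The learner has made $D$ mistakes, so $D\leq(2-\varepsilon)\Ldim(\Hc(G,F))$. By~\eqref{eq:ratio} and Lemma~\ref{lem:gap}, $G$ is 3-colorable, and so $I$ is a yes-instance.

Next, let $Y$ be a nonempty set of yes-instances, and fix a proper coloring of each. Choose $I_1,\ldots,I_n\in Y$ and $i\in[1,n]$ uniformly and independently. The run that uses all $n$ colorings does not depend on $i$, so it avoids $I_i$ with probability at least $1/2$. When it does, the test formed by $i$ and the other instances accepts $I_i$. By averaging, some test accepts at least half of $Y$.

There are $2^{\Oh(n^2)}$ instances. Applying the last paragraph repeatedly to the yes-instances not yet accepted, we find $\Oh(n^2)$ tests that together accept all of them. The disjunction of these tests decides the problem, and Theorem~\ref{thm:pw} gives $\DC\subseteq\Ppoly$.
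\end{proof}

\section{Conclusion}

We have shown that computing the Littlestone dimension of a matrix, exactly or within a factor below $2$, is complete for $\DC$. The following questions remain open.
\begin{itemize}
\item Is approximation within every constant factor $\DC$-hard? Our method stops at $2$, because a string unrelated to the learner's codeword still agrees with it in half of the positions.
\item Does Theorem~\ref{thm:gap} hold for classes of bounded VC dimension? Theorem~\ref{thm:exact} gives this only for exact computation.
\item Can the advice in Theorem~\ref{thm:learner} be avoided? That is, does a polynomial-time learner with at most $(2-\varepsilon)\Ldim(\Hc)$ mistakes imply $\DC\subseteq\Ptime$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AG10}
D.~Akatov and G.~Gottlob. Balanced queries: Divide and conquer. In \emph{MFCS}, 2010.

\bibitem{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.

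\bibitem{BenDavid15}
S.~Ben-David. 2 notes on classes with Vapnik--Chervonenkis dimension 1. arXiv:1507.05307, 2015.

\bibitem{Berlekamp64}
E.~R. Berlekamp. \emph{Block coding with noiseless feedback}. PhD thesis, MIT, 1964.

\bibitem{BGP23}
H.~L. Bodlaender, C.~Groenland, and M.~Pilipczuk. Parameterized complexity of Binary CSP: Vertex cover, treedepth, and related parameters. In \emph{ICALP}, 2023. arXiv:2208.12543.

\bibitem{Claude26}
Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

\bibitem{Drucker11}
A.~Drucker. Efficient probabilistically checkable debates. In \emph{APPROX-RANDOM}, 2011.

\bibitem{FGW06}
J.~Flum, M.~Grohe, and M.~Weyer. Bounded fixed-parameter tractability and $\log^2 n$ nondeterministic bits. \emph{Journal of Computer and System Sciences}, 72(1), 2006.

\bibitem{FL98}
M.~Frances and A.~Litman. Optimal mistake bound learning is hard. \emph{Information and Computation}, 144(1), 1998.

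\bibitem{Ko83}
K.-I Ko. On self-reducibility and weak P-selectivity. \emph{Journal of Computer and System Sciences}, 26(2), 1983.

\bibitem{Littlestone88}
N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.

\bibitem{Manurangsi23}
P.~Manurangsi. Improved inapproximability of VC dimension and Littlestone's dimension via (unbalanced) biclique. In \emph{ITCS}, 2023. arXiv:2211.01443.

\bibitem{ManurangsiRTD}
P.~Manurangsi. A note on hardness of computing recursive teaching dimension. arXiv:2307.09792, 2023.

\bibitem{MR17}
P.~Manurangsi and A.~Rubinstein. Inapproximability of VC dimension and Littlestone's dimension. In \emph{COLT}, 2017. arXiv:1705.09517.

\bibitem{OpenAI26}
OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{PY96}
C.~H. Papadimitriou and M.~Yannakakis. On limited nondeterminism and the complexity of the V-C dimension. \emph{Journal of Computer and System Sciences}, 53(2), 1996.

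\bibitem{PW18}
M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. \emph{ACM Transactions on Computation Theory}, 9(4), 2018. arXiv:1509.05896.

\bibitem{Schaefer99}
M.~Schaefer. Deciding the Vapnik--\v{C}ervonenkis dimension is $\Sigma^p_3$-complete. \emph{Journal of Computer and System Sciences}, 58(1), 1999.

\bibitem{Schaefer00}
M.~Schaefer. Deciding the K-dimension is PSPACE-complete. In \emph{CCC}, 2000.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26(3), 1983.

\end{thebibliography}

\end{document}
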